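\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Complex Monge-Amp\`ere with rough coefficients]
{The complex Monge-Amp\`ere equation with a gradient term and coefficients of optimal H\"older regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
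We solve the complex Monge-Amp\`ere equation with an arbitrary linear gradient term on compact almost complex manifolds of real dimension $2n\ge4$, assuming only that the metric and the gradient term are of H\"older class $2-2/n$ and that the right hand side is Dini continuous. The solution is classical and unique. The exponent $2-2/n$ cannot be lowered on any compact complex manifold, even for smooth right hand sides.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,\omega)$ be a compact Hermitian manifold of complex dimension $n\ge2$ (all manifolds in this paper are connected). For smooth data, the equation $(\omega+\ddbar u)^n=e^{F+b}\omega^n$, whose unknowns are a function $u$ and a constant $b$, was solved by Yau \cite{Ya} in the K\"ahler case, and by Cherrier \cite{Ch} and Tosatti-Weinkove \cite{TW1} in general. First order terms occur in several related problems, such as the Gauduchon conjecture \cite{STW}. With this motivation, Tosatti-Weinkove \cite{TW2} studied the equation
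\begin{equation}\label{tw}
\det(g_{i\ov j}+a_iu_{\ov j}+\ov{a_j}u_i+u_{i\ov j})=e^{F+b}\det(g_{i\ov j}),
\end{equation}
where $a$ is a $(1,0)$-form and the matrix on the left is required to be positive. They showed that it is uniquely solvable when $g$, $a$ and $F$ are smooth, the case of surfaces being due to Yuan \cite{Yu}. Huang-Zhang \cite{HZ} then allowed an arbitrary smooth linear gradient term and, building on \cite{CTW}, a non-integrable almost complex structure. These proofs differentiate the equation twice, so their estimates involve two derivatives of the metric, of the gradient term and of $F$.

For the equation without gradient term, the dependence on $F$ has recently been settled. Li-Wang-Zheng \cite{LWZ} proved that $F\in C^\alpha$ implies $u\in C^{2,\alpha}$ on K\"ahler manifolds, and Jin-Liu-Zhang \cite{JLZ} extended this to Hermitian manifolds. Miao and Shen proved that $u\in C^2$ when $F$ is Dini continuous, also on almost Hermitian manifolds, and that the Dini condition is necessary for a second order estimate (we rely for their results on the account of Seyyedali \cite[Section 1.1]{Se}). In these statements the background metric is smooth.

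This leaves the question of how regular the coefficients \emph{inside} the determinant have to be. They behave differently from $F$, because an error in them has to be measured against the smallest eigenvalue of the unknown metric. We give the exact answer in the H\"older scale. Write $\cC^s=C^{0,s}$ for $0<s\le1$ and $\cC^s=C^{1,s-1}$ for $1<s<2$, and set
$$\sigma=2-\frac2n.$$
Thus $\cC^\sigma$ means Lipschitz if $n=2$, and $C^{1,1-2/n}$ if $n\ge3$. On an almost complex manifold we put $\ddbar u=\frac12(dJdu)^{(1,1)}$, as in \cite{CTW}.

\begin{theorem}\label{main}
Let $(M,J)$ be a smooth compact almost complex manifold of real dimension $2n\ge4$. Let $\omega$ be a positive real $(1,1)$-form and $Z:T^*M\to\Lambda^{1,1}_{\mathbb R}M$ a bundle map, both of class $\cC^\sigma$. Then for every Dini continuous function $F$ there is a unique pair $(u,b)\in C^2(M)\times\mathbb R$ such that
\begin{equation}\label{maf}
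\begin{split}
&(\omega+Z(du)+\ddbar u)^n=e^{F+b}\omega^n,\\
&\ \omega+Z(du)+\ddbar u>0,\qquad \sup_Mu=0.
\end{split}
\end{equation}
If $F\in C^\alpha(M)$ with $0<\alpha<1$, then $u\in C^{2,\alpha}(M)$. If $\omega$, $Z$ and $F$ are smooth, then so is $u$.
\end{theorem}

Equation \eqref{tw} is the case $Z(du)=\mn a\wedge\db u-\mn\ov a\wedge\de u$. Already for this equation, neither of the two hypotheses on the coefficients can be weakened.

\begin{theorem}\label{sharp}
Let $M$ be any compact complex manifold of dimension $n\ge2$, and let $x_0\in M$.
\begin{enumerate}
\item[(i)] For every smooth Hermitian metric $g$ there are $F\in C^\infty(M)$ and a $(1,0)$-form $a$, smooth away from $x_0$ and of class $\cC^s$ for every $s<\sigma$, such that \eqref{tw} has no solution in $C^2(M)\times\mathbb R$.
\item[(ii)] There are $F\in C^\infty(M)$ and a Hermitian metric, smooth away from $x_0$ and of class $\cC^s$ for every $s<\sigma$, such that \eqref{tw} with $a=0$ has no solution in $C^2(M)\times\mathbb R$.
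\end{enumerate}
\end{theorem}

As far as we know, this threshold is new even when $J$ is integrable, $Z=0$ and $F$ is smooth.

\begin{remark}
The number $\sigma$ is familiar from the local theory, where it measures the regularity of the \emph{solution}. Deng-Hu-Huang-Liu-Sheng-Zhang \cite{DH} proved an interior $C^{2,\beta}$ estimate for plurisubharmonic solutions of $\det(u_{i\ov j})=f>0$, $f\in C^\beta$, which lie in $\cC^s$ for some $s>\sigma$. This fails for $s=\sigma$, by B\l ocki's version $(1+|z_1|^2)|(z_2,\dots,z_n)|^\sigma$ of Pogorelov's example \cite{B1}. In contrast, Theorem \ref{main} includes the endpoint, with no smallness assumption.
\end{remark}

We now describe the proof. The $L^\infty$ bound in Section \ref{zero} is standard. For the derivative estimates we never differentiate the equation. Instead we apply the maximum principle to
$$Q(x,\mu)=\int u(\exp_xh)\,d\mu(h)-u(x)-f\big(\tau e^{\vp(u(x))}\big),\qquad\tau=\int|h|^2d\mu(h),$$
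where $\mu$ is a probability measure on $T_xM$, $f$ is concave and $\vp(u)=-e^{-Au}$. The basic computation is in Section \ref{maxp}. Dirac masses give the gradient estimate (Section \ref{first}), and measures with barycenter zero give a bound for the real Hessian (Section \ref{second}). In the second case, the relevant metric at a maximum point has eigenvalues between $N^{1-n}$ and $N$, up to constants, where $N=2f'e^\vp$. The coefficients contribute an error $\tau^{\sigma/2}$, and the weight $\vp$ contributes a good term $AN\tau$. By the choice of $\sigma$, for large $A$ the error is either absorbed by the good term or much smaller than $N^{1-n}$. Theorem \ref{main} is deduced in Section \ref{proofmain}, and Theorem \ref{sharp} is proved in Section \ref{examples}.

Several ingredients have a history. The weight $e^{-Au}$ is the one used in \cite{TW2}. The argument with Dirac masses is a version of the Ishii-Lions method \cite{IL}. Second differences were used for the complex Monge-Amp\`ere equation by Bedford-Taylor \cite{BT}, and the method closest to Section \ref{second} is the three-point maximum principle of Hung-Liu-Trudinger \cite{HLT} (see also \cite{HLT2}), which gives interior estimates for Dini right hand sides. Allowing all measures with a given barycenter, as in the study of convex envelopes \cite{ALL}, provides a bound for the Hessian at every atom. Finally, the holomorphic dilation in Section \ref{maxp} is inspired by Kiselman's minimum principle \cite{Ki} and its use by Demailly \cite{De}.

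\section{Zero order estimate}\label{zero}

Fix a smooth almost Hermitian metric $g_0$. Norms, the distance $d$, the exponential map and the Levi-Civita connection $\nabla$ are those of $g_0$. For a real quadratic form $H$ we write $H[\xi]$ for its values and $H[\xi,\eta]$ for its polarization, and we set
$$H^J[\xi]=\tfrac12(H[\xi]+H[J\xi]).$$
Note that $H\le2H^J$ if $H\ge0$. We identify a real $(1,1)$-form $\alpha$ with the Hermitian form $\alpha(\xi,J\xi)$, and write $g$ for the form given by $\omega$. Determinants and traces of Hermitian forms are the complex ones, taken with respect to $g_0$ unless otherwise indicated.

The difference $\ddbar u-(\nabla^2u)^J$ is linear in $du$ with smooth coefficients. Absorbing it into $Z$, and absorbing $b+\log\det g$ into $F$, we write \eqref{maf} as
\begin{equation}\label{pde}
\det\ti g=e^F,\qquad\ti g:=g+Z(du)+(\nabla^2u)^J>0,\qquad\sup_Mu=0.
\end{equation}
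In Sections \ref{zero}--\ref{second} we assume that $u,g,Z,F$ are smooth, satisfy \eqref{pde}, and
\begin{equation}\label{data}
\begin{split}
&g\ge c_0g_0,\qquad\|g\|_{\cC^\sigma}+\|Z\|_{\cC^\sigma}+\sup_M|F|\le C_0,\\
&|F(x)-F(y)|\le m(d(x,y)).
\end{split}
\end{equation}
Here $c_0>0$, and $m$ is continuous, increasing and concave, with $m(0)=0$ and $\int_0^1m(r)\,dr/r<\infty$. Dini continuity means that such an $m$ exists, and we may assume that $m(r)\ge r$. A constant is \emph{uniform} if it depends only on $(M,J,g_0)$, $c_0$, $C_0$ and $m$. The letters $C,c$ denote positive uniform constants, and the constants in $O(\cdot)$ are uniform.

\begin{theorem}\label{0th}
We have $\sup_M|u|\le C$.
\end{theorem}

\begin{proof}
We follow \cite{B2,Sz,TW2}. Since $\tr\ti g>0$, the nonnegative function $-u$ is a supersolution of a linear uniformly elliptic equation with bounded coefficients and bounded right hand side. Its infimum is zero, so the weak Harnack inequality \cite[Theorem 9.22]{GT}, applied along chains of balls, gives $\int_M|u|^p\le C$ for a uniform $p>0$.

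Take a coordinate unit ball centered at a minimum point of $u$, and let $v=u+\ve|x|^2$. Let $\mathcal P$ be the set of points of the ball where $|Dv|<\ve/2$ and the tangent plane of $v$ lies below $v$ on the whole ball. As $v\ge v(0)+\ve$ on the boundary, $Dv(\mathcal P)$ contains the open ball of radius $\ve/2$, and so $\ve^{2n}\le C\int_{\mathcal P}\det D^2v$. On $\mathcal P$ we have $D^2v\ge0$ and $|Du|\le3\ve$. For a small uniform $\ve$ this gives $\ti g\ge\frac{c_0}2g_0+(D^2v)^J$, and then \eqref{pde} implies $D^2v\le2(D^2v)^J\le Cg_0$. Hence $|\mathcal P|\ge c$. Since $u\le\inf_Mu+\ve/2$ on $\mathcal P$, the $L^p$ bound completes the proof.
\end{proof}

\section{A maximum principle}\label{maxp}

Fix $r_0\in(0,1)$ smaller than a quarter of the injectivity radius. By a \emph{measure at $x$} we mean a finitely supported probability measure on the closed ball of radius $r_0$ in $T_xM$. It is \emph{centered} if $\int h\,d\mu=0$. Let $f$ be continuous and concave on $[0,1]$, with $f(0)=0$, and of class $C^2$ with $f'>0$ on $(0,1]$. For a constant $A\ge1$ put $\vp(s)=-e^{-As}$, so that for $s\le0$
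$$\vp<0,\qquad\vp'\ge A,\qquad\vp''=-A\vp'.$$
Uniform constants are independent of $A$ and $f$. Constants written $C_A$ may also depend on $A$, but not on $f$. For example, $e^{-\vp(u)}+\vp'(u)\le C_A$ by Theorem \ref{0th}. Define $Q(x,\mu)$ and $\tau$ as in the introduction.

In this section $(x_0,\mu)$ is a pair with $\tau>0$ of one of two types:
\begin{enumerate}
\item[(I)] $\mu$ is a Dirac mass, and $(x_0,\mu)$ maximizes $Q$ among Dirac masses at all points of $M$;
\item[(II)] $\mu$ is centered, and $(x_0,\mu)$ maximizes $Q$ among centered measures at all points of $M$.
\end{enumerate}
With $\vp$ and $\vp'$ evaluated at $u(x_0)$, we set
\begin{equation}\label{defN}
t=\tau e^\vp,\qquad N=2f'(t)e^\vp,\qquad\kappa=\tfrac12N\tau\vp'.
\end{equation}
Observe that $tf'(t)=N\tau/2$.

Identify $T_{x_0}M$ unitarily with $\mathbb C^n$ and use normal coordinates at $x_0$, so that $\exp_{x_0}h=h$. We write $D$ for coordinate derivatives, $\langle\cdot,\cdot\rangle$ for the real Euclidean product and $I$ for the identity matrix or the form $|\xi|^2$. Choose a unitary frame $U(x):\mathbb C^n\to(T_xM,J,g_0)$, regarded as a real matrix, with $U(0)=I$ and uniformly bounded derivatives on $\{|x|\le2r_0\}$. At the point $h$ define
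$$p(h)=U(h)^{T}Du(h),\quad H(h)[\xi]=D^2u(h)[U(h)\xi],\quad G(h)[\xi]=\ti g(h)[U(h)\xi].$$
Then \eqref{pde} reads
\begin{equation}\label{local}
\det G=e^F,\qquad G=W+H^J>0,\qquad W(h)=\chi(h)+Y(h)p(h),
\end{equation}
where now $J$ is multiplication by $\mn$ on $\mathbb C^n$, $\chi\ge c_0I$, and the coefficients $\chi,Y$ are uniformly bounded in $\cC^\sigma$.

\begin{lemma}\label{contact}
There is a vector $p_*$, equal to $0$ in type {\rm(I)}, such that every atom of $\mu$ maximizes $u(h)-\langle p_*,h\rangle-\frac N2|h|^2$ over $\{|h|\le r_0\}$.
\end{lemma}

\begin{proof}
Let $v=u-\frac N2|h|^2$. If $\mu'$ is a competitor at $x_0$ with second moment $\tau'$, then by maximality and the concavity of $f$,
$$\int u\,d\mu'-\int u\,d\mu\le f(\tau'e^\vp)-f(\tau e^\vp)\le\tfrac N2(\tau'-\tau).$$
That is, $\int v\,d\mu'\le\int v\,d\mu$. In type (I) this is the assertion. In type (II) it says that $\int v\,d\mu$ is the value at $0$ of the concave envelope of $v$ on the ball. If $p_*$ is a supergradient of the envelope at $0$, then $v(h)\le\int v\,d\mu+\langle p_*,h\rangle$ on the ball. Integrating against $\mu$ shows that equality holds at each atom.
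\end{proof}

For the rest of this section we assume that the atoms lie in the open ball, and that
\begin{equation}\label{hyp}
\begin{array}{ll}
N|h|\ge1&\text{in type (I), where }\mu=\delta_h,\\[2pt]
N\ge1\ \text{ and }\ \sup_M|du|\le C\quad&\text{in type (II).}
\end{array}
\end{equation}
Lemma \ref{contact} gives, at every atom $h$,
\begin{equation}\label{atoms}
Du(h)=p_*+Nh,\qquad D^2u(h)\le NI.
\end{equation}
In type (II), averaging shows that $|p_*|\le C$. So in both types $|p(h)|+|W(h)|\le CN$. Since $H^J\ge-W$ and $H[\xi]=2H^J[\xi]-H[J\xi]$, at every atom we have
\begin{equation}\label{atoms2}
|D^2u(h)|\le CN,\qquad G(h)\le CNI.
\end{equation}

We next move the base point. Define a real bilinear map by $S(\xi)h=(\de_hU)(0)\xi-(\de_\xi U)(0)h$. Given a complex linear function $\ell:\mathbb C^n\to\mathbb C$, put
$$V(x)=e^{\ell(x)}(I+S(x)),\qquad y(x,h)=\exp_x(U(x)V(x)h),$$
$$T_h\xi=\xi+\ell(\xi)h,\qquad|\xi|_\ell=|\xi|+|\ell(\xi)|.$$
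The map $T_h$ is complex linear, with determinant $1+\ell(h)$. Linear maps preserve both classes of measures, so the function
\begin{equation}\label{defq}
q(x):=Q\big(x,(U(x)V(x))_*\mu\big)=\int u(y(x,h))\,d\mu-u(x)-f(e^{\theta(x)})
\end{equation}
has a local maximum at $0$. Here
\begin{equation}\label{theta}
\theta(x)=2\re\ell(x)+\log\int|h+S(x)h|^2d\mu+\vp(u(x)),
\end{equation}
and the first two derivatives of the middle term at $0$ are uniformly bounded.

Write $\exp_x(U(x)k)=x+U(x)k+R(x,k)$. The smooth map $R$ satisfies $R(x,0)=0$, $D_kR(x,0)=0$ and $R(0,k)=0$. Let $y'$ and $y''$ be the derivatives of $s\mapsto y(s\xi,h)$ at $s=0$. By the definition of $S$,
\begin{equation}\label{y1}
\begin{split}
y'&=\xi+(\de_hU)(0)\xi+\ell(\xi)h+D_xR(0,h)\xi\\
&=U(h)T_h\xi+O(|h|^2|\xi|_\ell).
\end{split}
\end{equation}
Likewise
\begin{equation}\label{y2}
y''=\ell(\xi)^2h+L(\xi)h+O(|h|^2|\xi||\xi|_\ell),
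\end{equation}
where $L(\xi)=\de_\xi^2U(0)+2\de_\xi U(0)(\ell(\xi)+S(\xi))+2\ell(\xi)S(\xi)$. This matrix is independent of $h$, and $|L(\xi)|\le C|\xi||\xi|_\ell$.

First take $\ell=0$. By \eqref{y1}, the equation $Dq(0)=0$ gives
\begin{equation}\label{crit}
\int p\,d\mu=(1+\kappa)p(0)+O(N\tau).
\end{equation}
From now on, $\ell$ is the unique complex linear function for which $D\theta(0)=0$. Thus
\begin{equation}\label{ell}
2\re\ell(\xi)=-\vp'\langle p(0),\xi\rangle+O(|\xi|).
\end{equation}
For this choice of $\ell$, define
$$P=-D^2q(0)\ge0,\qquad\hat G[\xi]=\int G(h)[T_h\xi]\,d\mu.$$

\begin{lemma}\label{key}
Suppose that $|\ell||h|\le2$ and $\ell(h)\ne-1$ at every atom, and in type {\rm(II)} also that $|\ell|\le N$. Then
\begin{equation}\label{Ghat}
0<\hat G\le CNI,\qquad\log\det\hat G\ge F(0)-m(\sqrt\tau)+2\int\log|1+\ell(h)|\,d\mu.
\end{equation}
If $A$ is larger than a uniform constant, then moreover
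\begin{equation}\label{keyineq}
\hat G+P^J+(c\kappa-C\beta)I\le(1+\kappa)G(0),
\end{equation}
where $\beta=0$ in type {\rm(I)} and $\beta=\tau^{\sigma/2}$ in type {\rm(II)}.
\end{lemma}

\begin{proof}
The maps $T_h$ are invertible and $|T_h|\le3$. So \eqref{Ghat} follows from \eqref{atoms2} and the concavity of $\log\det$ and of $m$.

Put $\mathcal R=N\tau|\xi||\xi|_\ell$. The second derivative of $u(y(s\xi,h))$ at $s=0$ is $D^2u(h)[y']+\langle Du(h),y''\rangle$. By \eqref{atoms2}, \eqref{y1} and \eqref{y2}, it equals
$$H(h)[T_h\xi]+\langle Du(h),\ell(\xi)^2h+L(\xi)h\rangle+O(N|h|^2|\xi||\xi|_\ell).$$
When we average over $\xi$ and $J\xi$, the term with $\ell(\xi)^2$ cancels. Set
$$L^J(\xi)=\tfrac12(L(\xi)+L(J\xi)),\qquad\pi(\xi)^2=\tfrac12\big(\langle p(0),\xi\rangle^2+\langle p(0),J\xi\rangle^2\big),$$
with $\pi\ge0$. Since $D\theta(0)=0$, the Hessian of $f(e^\theta)$ at $0$ is $\frac12N\tau D^2\theta(0)$. Therefore
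\begin{multline*}
P^J[\xi]=(1+\kappa)H(0)^J[\xi]-A\kappa\pi(\xi)^2\\
-\int\Big(H(h)^J[T_h\xi]+\langle Du(h),L^J(\xi)h\rangle\Big)d\mu+O(\mathcal R).
\end{multline*}
We substitute $H^J=G-W$, and use \eqref{crit} in the form
$$(1+\kappa)W(0)=\kappa\chi(0)+\int\big(\chi(0)+Y(0)p(h)\big)d\mu+O(N\tau).$$
The result is
\begin{equation}\label{ident}
\begin{split}
\hat G[\xi]+P^J[\xi]={}&(1+\kappa)G(0)[\xi]-\kappa\chi(0)[\xi]-A\kappa\pi(\xi)^2\\
&+E_1+E_2+E_3+O(\mathcal R),
\end{split}
\end{equation}
where
\begin{align*}
E_1&=\int\big(\chi(h)-\chi(0)+(Y(h)-Y(0))p(h)\big)[\xi]\,d\mu,\\
E_2&=\int\big(2W(h)[\xi,\ell(\xi)h]+W(h)[\ell(\xi)h]\big)d\mu,\\
E_3&=-\int\langle Du(h),L^J(\xi)h\rangle\,d\mu.
\end{align*}

In type (I), \eqref{hyp} and \eqref{atoms} give $1+|Du(h)|+|W(h)|\le CN|h|$. As $\chi$ and $Y$ are Lipschitz, each $E_i$ is $O(\mathcal R)$.

In type (II), at the atoms we have $|W(h)|\le C$ and
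$$p(h)=p_*+O(N|h|),\qquad W(h)=\chi(0)+Y(0)p_*+O(N|h|).$$
Linear functions of $h$ integrate to zero. Together with \eqref{atoms} and $|\ell|\le N$, this gives $E_2,E_3=O(\mathcal R)$. In $E_1$ we may replace $p(h)$ by $p_*$ at the cost of $O(\mathcal R)$. The function $\chi(h)+Y(h)p_*$ is bounded in $\cC^\sigma$, so it differs from its value at $0$ by a linear function plus $O(|h|^\sigma)$. Since $\int|h|^\sigma d\mu\le\tau^{\sigma/2}$, we get $E_1=O(\tau^{\sigma/2}|\xi|^2+\mathcal R)$.

Finally, \eqref{ell} gives $|\xi|_\ell\le C|\xi|+\vp'\pi(\xi)$. Using $N\tau=2\kappa/\vp'$ and $\vp'\ge A$, the sum of all the terms $O(\mathcal R)$ is at most
$$\frac{C\kappa}A|\xi|^2+C\kappa|\xi|\pi(\xi)\le\frac{C'\kappa}A|\xi|^2+A\kappa\pi(\xi)^2.$$
If $A\ge2C'/c_0$, then \eqref{keyineq} follows from \eqref{ident}.
\end{proof}

We will combine Lemma \ref{key} with two elementary inequalities, valid for any Hermitian form $B\ge0$:
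\begin{equation}\label{linalg}
\det(\hat G+B)\ge(1+\tr_{\hat G}B)\det\hat G,\qquad B\le(\tr_{\hat G}B)\hat G.
\end{equation}

\section{First order estimate}\label{first}

This estimate uses only the Lipschitz norms of $g$ and $Z$, in every dimension.

\begin{theorem}\label{1st}
We have $\sup_M|du|\le C$.
\end{theorem}

\begin{proof}
Fix $A$ as in Lemma \ref{key} for type (I). We will choose a large constant $K$, and then a large constant $\Lambda$. Let $f(t)=\Lambda\psi(\sqrt t)$, where
$$\psi(0)=0,\qquad\psi'(r)=\exp\Big(-K\int_0^r\frac{m(s)}s\,ds\Big).$$
Then $-r\psi''=Km(r)\psi'$. By the Dini condition, on $[0,1]$ the function $\psi'$ lies between $1$ and a positive constant depending on $K$. It is enough to show that $Q\le0$ on all Dirac masses, since then $u(\exp_xh)-u(x)\le\Lambda|h|$.

Suppose instead that $Q$ has a positive maximum at $(x_0,\delta_h)$. Then $r:=|h|>0$. With $\gamma=e^{\vp/2}\in[C_A^{-1},1]$ we have
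$$Nr=\Lambda\gamma\psi'(\gamma r),\qquad Nr^2\le\Lambda\psi(\gamma r)\le\sup_M|u|\le C.$$
Hence $\kappa\le C_A$. Taking $\Lambda$ large in terms of $A$ and $K$, we may also assume that $Nr\ge1$ and that $r$ is as small as we like. In particular \eqref{hyp} holds.

Put $\vartheta=1/(1+\kappa)\ge C_A^{-1}$. By \eqref{atoms} and \eqref{crit}, $(1+\kappa)p(0)=Nh+O(Nr^2)$, and so
\begin{equation}\label{p0}
\vp'p(0)=2(1-\vartheta)\frac h{r^2}+O(1).
\end{equation}
With \eqref{ell}, this gives $|\ell|r\le2$ and $1+\ell(h)=\vartheta+O(r)$. So Lemma \ref{key} applies. Taking determinants in \eqref{keyineq}, and using \eqref{Ghat} and \eqref{linalg}, we obtain
\begin{equation}\label{tr1}
\tr_{\hat G}P^J+c\kappa\tr_{\hat G}I\le(1+\kappa)^{n+2}e^{C_Am(r)}-1\le C_A(\kappa+m(r)).
\end{equation}
If $c\tr_{\hat G}I$ exceeds the last constant $C_A$, then $\tr_{\hat G}P^J\le C_Am(r)$, and we use $\hat G\le CNI$. Otherwise $\hat G\ge C_A^{-1}I$. Since $\det\hat G=e^{F(h)}|1+\ell(h)|^2\le C$, we then have $\hat G\le C_AI$, and we use \eqref{tr1} with $\kappa\le C_ANr^2$. In both cases \eqref{linalg} gives
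\begin{equation}\label{P1}
P\le2P^J\le C_ANm(r)I.
\end{equation}

We now bound $P[\nu]$ from below, where $\nu=h/r$. The function
$$\Phi(x,y)=u(y)-u(x)-\Lambda\psi\big(d(x,y)e^{\vp(u(x))/2}\big)$$
has a local maximum at $(0,h)$. Let $\mathcal Q=-D^2\Phi(0,h)\ge0$. Since $q(x)=\Phi(x,y(x,h))$, we have $P[\nu]=\mathcal Q[(\nu,y')]$, where $y'=\vartheta\nu+O(r)$ by \eqref{y1}. By \eqref{atoms2} and the concavity of $f$, $\mathcal Q[(0,\eta)]\le CN|\eta|^2$ for all $\eta$. Hence
\begin{equation}\label{P2}
2P[\nu]+CNr^2\ge\mathcal Q[(\nu,\vartheta\nu)]\ge4\vartheta\,\mathcal Q[(\nu,0),(0,\nu)],
\end{equation}
where the second inequality is just $\mathcal Q[(\nu,-\vartheta\nu)]\ge0$. The mixed term can be computed along the geodesic through $0$ and $h$:
\begin{align*}
\mathcal Q[(\nu,0),(0,\nu)]&=\frac{\de^2}{\de s_1\de s_2}\Big|_{(0,r)}\Lambda\psi\big((s_2-s_1)e^{\vp(u(s_1\nu))/2}\big)\\
&=N\big(\lambda+(1-\lambda)Km(\gamma r)\big),
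\end{align*}
where $\lambda=\frac12\vp'\langle p(0),h\rangle=1-\vartheta+O(r)$ by \eqref{p0}. We have $\lambda\ge-Cr$, $1-\lambda\ge\vartheta/2$ and $m(\gamma r)\ge\gamma m(r)$. Since $m(r)\ge r$, \eqref{P1} and \eqref{P2} yield $K\le C_A$. Choosing $K$ larger than this constant gives a contradiction.
\end{proof}

\section{Second order estimate}\label{second}

\begin{theorem}\label{2nd}
We have $\sup_M|\nabla^2u|\le C$ and $cg_0\le\ti g\le Cg_0$.
\end{theorem}

\begin{proof}
We choose new constants $A,K,\Lambda\ge1$, in this order. Define $f$ by $f(0)=0$ and
$$f'(t)=\Lambda\big(1+X^{1/4}\big)^{-1/n}\exp\Big(-K\int_0^t\frac{m(\sqrt s)}s\,ds\Big),\qquad X=\Lambda^nt.$$
On $[0,1]$ we have $c_K\Lambda^{3/4}\le f'\le\Lambda$, with $c_K>0$ independent of $\Lambda$, and
\begin{equation}\label{delta}
\delta:=-\frac{tf''(t)}{f'(t)}\ge\frac1{8n}\min(1,X^{1/4})+Km(\sqrt t).
\end{equation}
We claim that $Q\le0$ on all centered measures. Applying this to $\frac12(\delta_h+\delta_{-h})$ with $h\to0$ gives $\nabla^2u\le2\Lambda g_0$. The theorem then follows from \eqref{pde} and Theorem \ref{1st}.

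Suppose that the claim fails. At a given point, a measure enters the problem only through the mean of $(h,|h|^2,u(\exp_xh))\in\mathbb R^{2n+2}$. By Carath\'eodory's theorem it suffices to consider measures with at most $2n+3$ atoms. So by compactness $Q$ has a positive maximum at a pair $(x_0,\mu)$ of type (II), where $\mu=\sum\mu_i\delta_{h_i}$ has at most $2n+3$ atoms and all $\mu_i>0$. From now on $t$, $X$ and $\delta$ take their values at this pair. Since $\Lambda$ is chosen last, we may assume that $N$ exceeds any given constant depending on $A$ and $K$.

\medskip\noindent
\emph{Step 1. The atoms are close to the origin.}
By Lemma \ref{contact}, each $h_i$ maximizes $u(h)-\frac N2|h+p_*/N|^2$ on the closed ball. Let $h_*$ be the point of the ball nearest to $-p_*/N$. By the convexity of the ball and Theorem \ref{1st},
\begin{align*}
\tfrac N2|h_i-h_*|^2&\le\tfrac N2\big(|h_i+p_*/N|^2-|h_*+p_*/N|^2\big)\\
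&\le u(h_i)-u(h_*)\le C|h_i-h_*|.
\end{align*}
Thus $|h_i-h_*|\le C/N$, and since $\mu$ is centered, $|h_i|\le C/N$. By \eqref{ell}, $|\ell|\le C_A$. So for large $N$ all the hypotheses of Section \ref{maxp} hold, and $|\ell||h_i|\le1/2$. We also have
$$\sqrt\tau\le C/N,\qquad\kappa\le C_A\sqrt\tau.$$

\medskip\noindent
\emph{Step 2. An upper bound for $P$.}
This is where the value of $\sigma$ is used. By \eqref{Ghat}, $\log\det\hat G\ge F(0)-C_Am(\sqrt\tau)$. For large $N$ this gives $\det\hat G\ge c$, with $c$ independent of $A$. As $\hat G\le CNI$, we get $I\le CN^{n-1}\hat G$. Put $X_0=N^n\tau$. Then
$$N^{n-1}\tau^{\sigma/2}=X_0^{1-1/n},\qquad N^{n-1}\kappa\ge\tfrac12AX_0,$$
and \eqref{keyineq} implies
\begin{equation}\label{eta}
(1-\eta)\hat G+P^J\le(1+\kappa)G(0),\qquad\eta:=C\big(X_0^{1-1/n}-cAX_0\big)_+.
\end{equation}
We may assume that $cA\ge1$. If $\eta\ne0$, then $X_0\le(cA)^{-n}\le1$, and hence
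$$X_0^{1-1/n}\le X_0^{1/2}\le(cA)^{-1/2}X_0^{1/4}.$$
Also $X_0\le2^nX$, because $f'\le\Lambda$ and $\vp<0$. Therefore
$$\eta\le CA^{-1/2}\min(1,X^{1/4}),$$
and in particular we may assume that $\eta\le1/2$. Taking determinants in \eqref{eta} and using \eqref{linalg}, we find
$$1+\tr_{\hat G}P^J\le(1-\eta)^{-n}(1+\kappa)^ne^{C_Am(\sqrt\tau)}\le1+C\eta+C_Am(\sqrt\tau).$$
Since $P\le2P^J$ and $\hat G\le CNI$, we conclude that
\begin{equation}\label{Psmall}
P\le N\big(C\eta+C_Am(\sqrt\tau)\big)I.
\end{equation}

\medskip\noindent
\emph{Step 3. The Hessian at the atoms.}
Let $B_i=NI-D^2u(h_i)\ge0$ and $B=\sum\mu_iB_i$. By Lemma \ref{contact}, $u$ is the sum of an affine function, of $\frac N2|h|^2$, and of a function which vanishes together with its gradient at each $h_i$ and has Hessian $-B_i$ there. Hence for any smooth family of centered measures $\mu^s=\sum\mu_i(s)\delta_{h_i(s)}$ with $\mu^0=\mu$,
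\begin{equation}\label{var}
\frac{d^2}{ds^2}\Big|_{s=0}Q(x_0,\mu^s)=-\sum_i\mu_iB_i[\dot h_i]+\frac{N\delta}{2\tau}\dot\tau^2,
\end{equation}
where dots denote derivatives at $s=0$. The terms with $\ddot\tau$ cancel by the definition of $N$.

Call an atom $h_j$ \emph{short} if $|h_j|^2\le2\tau$, and \emph{long} otherwise. We will show that every short atom satisfies
\begin{equation}\label{short}
\mu_jB_j[h_j]\le B[h_j]\le P[h_j]+C_AN\tau^{3/2}.
\end{equation}
The first inequality is clear. For the second put $\xi=h_j$, and let $\mu^s$ be the translate of $(1-s)\mu+s\delta_\xi$ by $-s\xi$. For small $s$ of either sign this is a centered probability measure, and for any smooth function $\zeta$,
\begin{equation}\label{dmu}
\frac d{ds}\Big|_{s=0}\int\zeta\,d\mu^s=\zeta(\xi)-\int\zeta\,d\mu-\int\langle D\zeta,\xi\rangle\,d\mu.
\end{equation}
Keeping $\ell$ fixed, consider
$$\Psi(r,s)=Q\big(r\xi,(U(r\xi)V(r\xi))_*\mu^s\big),$$
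which has a local maximum at $(0,0)$. At that point $\Psi_{rr}=-P[\xi]$, and $\Psi_{ss}\ge-B[\xi]$ by \eqref{var}.

To compute $\Psi_{rs}$, write $y'=\xi+\Gamma(h)\xi$. By the first line of \eqref{y1}, $\Gamma(0)=0$ and $\|\Gamma\|_{C^2}\le C_A$. Let $\theta(r,s)$ be the function \eqref{theta} for $x=r\xi$ and the measure $\mu^s$. Then
\begin{align*}
\Psi_r(0,s)={}&\int\langle Du(h),\xi\rangle\,d\mu^s+\int\langle Du(h),\Gamma(h)\xi\rangle\,d\mu^s\\
&-\big(f'(e^\theta)e^\theta\theta_r\big)(0,s)-\langle p(0),\xi\rangle.
\end{align*}
We differentiate the first three terms at $s=0$. By \eqref{atoms} and \eqref{dmu}, the first gives
$$N|\xi|^2-\sum\mu_iD^2u(h_i)[\xi]=B[\xi].$$
In the second, since $\mu^s$ is centered, we may replace the integrand by
$$\zeta(h)=\langle Du(h),\Gamma(h)\xi\rangle-\langle p_*,(\de_h\Gamma)(0)\xi\rangle.$$
At the atoms, \eqref{atoms} and \eqref{atoms2} give $|\zeta|\le C_AN|h|^2|\xi|$ and $|D\zeta|\le C_AN|h||\xi|$. As $|\xi|^2\le2\tau$, \eqref{dmu} shows that this term contributes at most $C_AN\tau^{3/2}$ in absolute value. Since $\theta_r(0,0)=0$, the third term contributes $-\frac12N\tau\theta_{rs}(0,0)$. Up to an additive constant,
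$$\theta_r(0,s)=\frac{2\int\langle S(\xi)h,h\rangle\,d\mu^s}{\int|h|^2\,d\mu^s},$$
so \eqref{dmu} gives $|\theta_{rs}(0,0)|\le C|\xi|\le C\sqrt\tau$. Altogether $|\Psi_{rs}-B[\xi]|\le C_AN\tau^{3/2}$ at $(0,0)$, and
$$0\ge\Psi_{rr}+2\Psi_{rs}+\Psi_{ss}\ge-P[\xi]+B[\xi]-C_AN\tau^{3/2}.$$
This proves \eqref{short}.

\medskip\noindent
\emph{Step 4. Conclusion.}
The total mass $\mu_L$ of the long atoms is at most $1/2$. We dilate the short atoms and add weight to the long ones:
$$\mu^s=\frac1{1+s\mu_L}\Big(\sum_{\rm short}\mu_i\delta_{(1+s)h_i}+(1+s)\sum_{\rm long}\mu_i\delta_{h_i}\Big).$$
These are centered probability measures, and
$$\dot\tau=2\sum_{\rm short}\mu_i|h_i|^2+\sum_{\rm long}\mu_i|h_i|^2-\mu_L\tau\ge\frac\tau2.$$
By maximality, \eqref{var} gives $\frac18N\tau\delta\le\sum_{\rm short}\mu_jB_j[h_j]$. The sum has at most $2n+3$ terms, so \eqref{short}, \eqref{Psmall} and the bound for $\eta$ yield
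$$\delta\le CA^{-1/2}\min(1,X^{1/4})+C_Am(\sqrt t).$$
Here we used $\sqrt\tau\le m(\sqrt\tau)\le e^{-\vp/2}m(\sqrt t)$. Choose $A$ large enough for the preceding steps and so that $CA^{-1/2}\le1/(8n)$. Then choose $K>C_A$, and finally $\Lambda$. This contradicts \eqref{delta}.
\end{proof}

\section{Proof of the main theorem}\label{proofmain}

\subsection{Higher order estimates}\label{higher}
Under the assumptions \eqref{pde} and \eqref{data}, the Hessian $\nabla^2u$ has a uniform modulus of continuity, which is of H\"older type if $m(r)\le Cr^\alpha$ for $r\le1$. Given Theorem \ref{2nd}, this is the standard perturbation theory for concave equations \cite{CC,Ko}, applied as in \cite{Wa,TWWY}. We recall the argument.

Use the coordinates of Section \ref{maxp} at any point. The form $W$ in \eqref{local} is now uniformly Lipschitz, so $G(h)=W(0)+(D^2u(h))^J+O(|h|)$. For real symmetric matrices $H$ define
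$$\mathcal F(H)=\inf_{\mathcal A}\big\{\tr\big(\mathcal A(W(0)+H^J)\big)-\log\det\mathcal A-n\big\}-F(0),$$
where $\mathcal A$ runs over Hermitian matrices with $C^{-1}I\le\mathcal A\le CI$. This operator is concave and uniformly elliptic. It equals $\log\det(W(0)+H^J)-F(0)$ whenever $C^{-1}I\le W(0)+H^J\le CI$. So, for large $C$, we have $|\mathcal F(D^2u(h))|\le C'm(|h|)$.

Let $e(r)$ be the infimum of $r^{-2}\sup_{|h|\le r}|u-\Pi|$ over polynomials $\Pi$ of degree at most two with $\mathcal F(D^2\Pi)=0$. The Taylor polynomial $\Pi_u$ of $u$ at $0$ is one of these, so $e(r_0)\le C$. Let $v$ solve $\mathcal F(D^2v)=0$ in $\{|h|<r\}$ with boundary values $u$ (see \cite[Chapter 9]{CC}). The comparison principle gives $|u-v|\le Cr^2m(r)$. The Evans-Krylov theorem \cite[Theorem 6.6]{CC}, applied to $v-\Pi$, gives a uniform $\beta>0$ such that the Taylor polynomial $\Pi_v$ satisfies
$$\sup_{|h|\le\lambda r}|v-\Pi_v|\le C\lambda^{2+\beta}\sup_{|h|\le r}|v-\Pi|,\qquad0<\lambda\le\tfrac12.$$
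For a small uniform $\lambda$ we obtain $e(\lambda r)\le\frac12e(r)+Cm(r)$, and hence
$$e(\lambda^kr_0)<e_k:=C2^{-k}+C\sum_{j=0}^k2^{j-k}m(\lambda^jr_0).$$
The Dini condition gives $\sum e_k<\infty$. Summing the differences of the approximating polynomials at consecutive scales, we get
$$|u-\Pi_u|\le C\lambda^{2k}\sum_{j\ge k}e_j\quad\text{on }\{|h|\le\lambda^kr_0\}.$$
This holds at every point of $M$. Comparing the Taylor polynomials at nearby points gives the modulus of continuity. If $m(r)\le Cr^\alpha$ then $e_k$ decays geometrically, and we get a $C^{2,\gamma}$ bound for some $\gamma\in(0,\alpha)$. For fixed smooth data, Schauder theory then bounds all derivatives of $u$.

\subsection{Existence of a solution}
Evaluating \eqref{maf} at a maximum and at a minimum of $u$ shows that $|b|\le\sup_M|F|$. So $b$ may be absorbed into $F$ in all of our estimates.

For smooth data, existence is the theorem of Huang-Zhang \cite{HZ}, and it also follows from the estimates above. Indeed, replace $F$ by $sF$ for $s\in[0,1]$, starting from $(u,b)=(0,0)$. The set of $s$ for which there is a smooth solution is closed by Section \ref{higher}. At a solution, the linearization is $(v,\dot b)\mapsto\mathcal Lv-\dot b$, where $\mathcal L$ is a scalar elliptic operator without zero order term. As a map from $\{v\in C^{2,\alpha}:\int_Mv=0\}\times\mathbb R$ to $C^\alpha$ it has index zero, and it is injective by the strong maximum principle. So the set is also open.

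For data as in Theorem \ref{main}, use a partition of unity and convolution to find smooth $\omega_k,Z_k,F_k$ which converge uniformly to $\omega,Z,F$, with bounded $\cC^\sigma$ norms for $\omega_k,Z_k$ and a common Dini modulus for $F_k$. The corresponding equations satisfy \eqref{data} with constants independent of $k$. By Theorems \ref{0th}, \ref{1st} and \ref{2nd} and Section \ref{higher}, a subsequence of the solutions $(u_k,b_k)$ converges in $C^2(M)\times\mathbb R$. The bound $\ti g\ge cg_0$ passes to the limit, which therefore solves \eqref{maf}.

If $F\in C^\alpha$, the limit lies in $C^{2,\gamma}$ for some $\gamma\in(0,\alpha)$. To reach the exponent $\alpha$, subtract \eqref{local} from its translate by a small vector $h$. Since $W$ is Lipschitz and $U$ is smooth, $v=u(\cdot+h)-u$ satisfies a linear uniformly elliptic equation whose coefficients are bounded in $C^\gamma$ and whose right hand side has $C^\gamma$ norm at most $C|h|^{\alpha-\gamma}$. The Schauder estimate gives $\|v\|_{C^{2,\gamma}}\le C|h|^{\alpha-\gamma}$ on a smaller ball. Thus
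$$|D^2u(x+h)-2D^2u(x)+D^2u(x-h)|\le C|h|^\alpha,$$
and since $\alpha<1$ this means that $D^2u\in C^\alpha$.

\subsection{Uniqueness}\label{uniq}
If $(u,b)$ and $(w,b')$ are two $C^2$ solutions, then subtracting the logarithms of the equations gives
\begin{equation}\label{diff}
\mathcal L(u-w)=b-b',
\end{equation}
where $\mathcal L$ is a linear elliptic operator with continuous coefficients and no zero order term. At the extrema of $u-w$ we find that $b=b'$. The strong maximum principle and the normalization then give $u=w$. This completes the proof of Theorem \ref{main}. \qed

\section{Sharpness of the exponent}\label{examples}

We now prove Theorem \ref{sharp}. We write down a function with one singular point, and then solve the equation for the coefficients. In this section constants need not be uniform.

\subsection{A singular function}
Let $\omega$ be a smooth Hermitian metric. Take holomorphic coordinates $z=(z_1,z')$ centered at $x_0$ with $g_{i\ov j}(0)=\delta_{ij}$. Below, the indices $j,k$ run from $2$ to $n$. The function
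$$\rho=\big(|z'|^2+e^{-1/|z_1|^2}\big)^{1/2}$$
is Lipschitz, vanishes only at $0$, and is smooth elsewhere.

For $t\in\mathbb R$, let $\mathcal S^t$ be the class of smooth functions on a punctured neighborhood of $0$ with the following property: each derivative of order $l$ in the variables $z',\ov{z'}$, and of any order in $z_1,\ov{z_1}$, is $O(\rho^{t-l-\delta})$ for every $\delta>0$. We have $\rho^2\in\mathcal S^2$, and hence $\rho^t\in\mathcal S^t$. Also $\mathcal S^t\mathcal S^{t'}\subset\mathcal S^{t+t'}$, and smooth functions lie in $\mathcal S^0$. A smooth function of elements of $\mathcal S^0$ is again in $\mathcal S^0$, provided that their values stay in a compact subset of its domain.

An element $v$ of $\mathcal S^\sigma$, extended by zero, is of class $\cC^s$ for every $s<\sigma$. Indeed $|D^lv|\le C\rho^{s-l}$ for $l\le2$. For two points $x,y$ we use the mean value theorem if $|x-y|\le c\rho(x)$, and the pointwise bounds otherwise.

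The matrix $((\rho^\sigma)_{j\ov k})$ has eigenvalues between $\frac{\sigma^2}4\rho^{\sigma-2}$ and $\frac\sigma2\rho^{\sigma-2}$, while $(\rho^\sigma)_{j\ov1}\in\mathcal S^{\sigma-1}$ and $(\rho^\sigma)_{1\ov1}\in\mathcal S^\sigma$. The Schur complement of this block in the full complex Hessian therefore tends to zero at the origin, and $\ddbar\rho^\sigma\ge-C\omega$ near $0$. Let $\zeta$ be a cutoff function supported in the chart and equal to $1$ near $0$. We can then fix a small $\ve>0$ such that
$$u=\ve\zeta\cdot\big(z_1+\ov{z_1}-|z_1|^2+\rho^\sigma\big)$$
satisfies
\begin{equation}\label{pos}
\omega+\ddbar u>0\quad\text{on }M\setminus\{x_0\}.
\end{equation}

Suppose that $\mathcal G$ is the sum of $(u_{j\ov k})$ and a Hermitian matrix with entries in $\mathcal S^0$. Near $0$, the matrix $\rho^{2-\sigma}\mathcal G$ has entries in $\mathcal S^0$ and stays in a compact set of positive matrices. Thus
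\begin{equation}\label{block}
\mathcal G>0,\qquad\mathcal G^{-1}\in\mathcal S^{2-\sigma},\qquad\frac1{\det\mathcal G}\in\mathcal S^{(n-1)(2-\sigma)}=\mathcal S^\sigma.
\end{equation}

\subsection{The coefficients}
For (i), note that near $0$ the derivative $u_1$ is nonzero, and is the sum of a smooth function and an element of $\mathcal S^\sigma$. Also $u_j\in\mathcal S^{\sigma-1}\subset\mathcal S^0$. For a real function $\theta$ to be determined, set
$$a^*_1=\theta/u_{\ov1},\qquad a^*_j=-g_{j\ov1}/u_{\ov1}.$$
The matrix $\ti g$ on the left of \eqref{tw}, with $a=a^*$, then has entries
$$\ti g_{1\ov1}=g_{1\ov1}+2\theta+u_{1\ov1},\qquad\ti g_{j\ov1}=u_{j\ov1}+\theta u_j/u_1.$$
Its block $\mathcal G=(\ti g_{j\ov k})$ does not involve $\theta$ and satisfies \eqref{block}. The equation $\det\ti g=\det g$ is equivalent to
\begin{equation}\label{schur}
\ti g_{1\ov1}=\frac{\det g}{\det\mathcal G}+\big|(\ti g_{j\ov1})\big|^2_{\mathcal G^{-1}}.
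\end{equation}
Since $2(\sigma-1)+(2-\sigma)=\sigma$, this has the form
$$2\theta+g_{1\ov1}-\ve=q_0+q_1\theta+q_2\theta^2$$
with real $q_0,q_1,q_2\in\mathcal S^\sigma$. By the implicit function theorem, near $0$ it has a solution $\theta$ which is a smooth function of $(g_{1\ov1},q_0,q_1,q_2)$. Hence $a^*$ is smooth away from $0$ and of class $\cC^s$ for all $s<\sigma$. Moreover $\ti g>0$ on a punctured neighborhood of $0$, because $\mathcal G>0$ and $\det\ti g>0$.

Let $0\le\zeta_1\le1$ be a cutoff function supported in this neighborhood and equal to $1$ near $0$, and put $a=\zeta_1a^*$. Since $\ti g$ is affine in $a$, \eqref{pos} shows that the new $\ti g$ is positive on $M\setminus\{x_0\}$. The function $F=\log(\det\ti g/\det g)$ vanishes near $x_0$, so it is smooth on $M$.

For (ii), take $a=0$ and use near $0$ the metric $g^*=\mathrm{diag}(\theta,1,\dots,1)$. Now $\mathcal G=I+(u_{j\ov k})$, and \eqref{schur} for $g^*$ takes the form $\theta-\ve=q_0+q_1\theta$ with $q_0,q_1\in\mathcal S^\sigma$. Its solution is positive near $0$ and has the required regularity. We use the metric $(1-\zeta_1)g+\zeta_1g^*$ on $M$, and define $F$ as before.

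In both cases $u$ is continuous on $M$, and on $M\setminus\{x_0\}$ it is a smooth solution of \eqref{tw} with $b=0$ and $\ti g>0$. By \eqref{schur}, $\ti g_{1\ov1}\to0$ at $x_0$.

\subsection{Nonexistence}
Suppose that $(w,b)\in C^2(M)\times\mathbb R$ solves the same equation, with positive matrix $\ti g^w$. We claim that $u-w$ has neither a maximum nor a minimum at $x_0$.

On $\{z_1=0\}$ we have $u=\ve|z'|^\sigma$ near $0$. A maximum at $x_0$ would give
$$2\ve|z'|^\sigma\le w(0,z')+w(0,-z')-2w(0)\le C|z'|^2,$$
which is false as $\sigma<2$. Next, the restriction of $u$ to the $z_1$-axis is smooth, and along this axis the entry $\ti g_{1\ov1}$ in \eqref{tw} involves only that restriction. A minimum at $x_0$ would therefore give
$$0=\lim_{z_1\to0}\ti g_{1\ov1}(z_1,0)\ge\ti g^w_{1\ov1}(0)>0.$$
This proves the claim.

As in \eqref{diff}, we have $\mathcal L(u-w)=-b$ on the connected open set $M\setminus\{x_0\}$, which contains both extrema of $u-w$. Hence $b=0$, and $u-w$ is constant by the strong maximum principle. This contradicts the claim, and Theorem \ref{sharp} is proved. \qed

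\end{document}
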